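# Suppression of four-wave mixing in stored light via pulsed control of an optically dense atomic vapor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an optically dense Λ medium, four-wave mixing (FWM) ties the output signal to the input Stokes field, whether that field is a seed or the vacuum. We determine how far the control field alone can remove this coupling in the collinear, phase-matched double-Λ model of Phillips, Gorshkov, and Novikova. Let $\epsilon$ be the ratio of the optical polarization decay rate to the hyperfine splitting. We prove that readout with a constant or adiabatically shaped control adds at least $[4/3-o(1)]\epsilon^{2/3}$ units of shot noise, at any optical depth and detuning. We then show that a train of short control pulses makes the coupling of the signal mode to the Stokes field exponentially small and lowers the total added noise to $O(\epsilon\ln(1/\epsilon))$. No control field can do better than order $\epsilon$, even with FWM deleted from the model, so this exponent is optimal.

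## I. Introduction

Electromagnetically induced transparency (EIT) allows a light pulse to be slowed, stored as a spin wave, and released on demand [1]. In a single Λ system, the loss in this process can be made to fall as $1/d$, where $2d$ is the optical depth [2].

At large $d$, the control field also drives a second, far-detuned Λ system. Phillips, Gorshkov, and Novikova [3] showed that the delay, gain, and shape of the signal then depend strongly on the input Stokes field, and that attenuating the Stokes seed gives partial control over these effects. They later extended the analysis to storage [4]. Attenuation cannot remove the Stokes vacuum. Lauk, O'Brien, and Fleischhauer [5] found that the resulting noise grows exponentially with $x=d\epsilon$, and concluded that resonant EIT fails as a quantum memory for $x>1$. Here $\epsilon=\gamma/\Delta$, with $\gamma$ the polarization decay rate and $\Delta$ the hyperfine splitting. Balancing a loss $\sim1/d$ against a noise $\sim x^2$ suggests a smallest error of order $\epsilon^{2/3}$.

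Most remedies change the system, using selection rules [6], Stokes absorption or dispersion [7,8], a cavity [9], or an angle between the beams [10]. Among methods that change only the pulses, storage with a fast π pulse is well known [2], and fast protocols have been estimated to be less noisy than EIT at equal bandwidth [11]. The closest work is that of Guo *et al.* [12]. They noted that the unwanted field is proportional to a spatial integral of the spin wave, and reduced it by optimizing the control for a compact spin wave. To our knowledge, the best error attainable by pulse shaping has not been determined.

In this paper we determine it up to a logarithm. We first prove that $\epsilon^{2/3}$ is a true barrier for continuous readout, including the usual EIT and Raman protocols. We then break the barrier by storing the light in a spin wave with many vanishing spatial moments. The dependence of the signal on the Stokes input, found in Ref. [3], then falls exponentially with optical depth.

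## II. Proposed Arrangement

We keep the geometry of Ref. [3]. The atoms start in $|g\rangle$, the signal drives $|g\rangle$–$|e\rangle$, and the control, with Rabi frequency $\Omega(t)$, drives $|s\rangle$–$|e\rangle$. All fields pass once through the cell in the same direction. During storage the control is off for long enough that only the spin wave survives. The output is detected in a single temporal mode, for example by homodyne detection.

In the pulsed protocol, reading uses $K$ identical control pulses of duration $T$, separated by dark gaps much longer than $1/\gamma$. Writing uses the time-reversed sequence, so that $\Omega(-t)=\Omega^*(t)$. The signal enters and leaves during the gaps.

The pulse shape is subject to two conditions. First, $|\Omega|\le\Delta$. Second, one pulse must leave an isolated atom prepared in $|s\rangle$ in that state with an amplitude of modulus $q_0\le1/3$. A rough π pulse is therefore sufficient.

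## III. Theoretical Model

We measure $z\in[0,1]$ in units of the cell length and use the comoving time $t$. Let $\mathcal E$ be the signal, $B=\mathcal E'^\dagger$ the conjugate Stokes field, $P$ the optical polarization, and $S$ the spin wave. The double-Λ equations [3–5] are

$$\partial_z\mathcal E=igP,\qquad \partial_zB=-i\kappa^*S,\tag{1}$$

$$\partial_tP=-\Gamma P+ig\mathcal E+i\Omega S+\sqrt{2\gamma}\,F_P,\tag{2}$$

$$\partial_tS=-\Gamma_0S+i\Omega^*P+i\kappa B+\sqrt{2\gamma_0}\,F_S.\tag{3}$$

Here $g=\sqrt{d\gamma}$, $\kappa=g\Omega/\Delta$, $\Gamma=\gamma+i\delta_P$, $\Gamma_0=\gamma_0+i\delta_S$, and $F_{P,S}$ are vacuum Langevin operators. We keep the control-induced decay $\gamma_0=3\gamma|\Omega|^2/\Delta^2$ of Ref. [3] and neglect intrinsic spin decay.

In Ref. [3], $\delta_P=2\delta_s-\delta$ and $\delta_S=\delta_s-\delta$, where $\delta$ is the two-photon detuning and $\delta_s=3|\Omega|^2/\Delta$ is the light shift. We allow arbitrary real detunings. For constant $\Omega$, eliminating $P$ and $S$ gives the propagation equation of Ref. [3], together with a diagonal Stokes term of order $\Delta^{-2}$ that is needed to preserve the commutators.

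Classical solutions, for which $F_{P,S}=0$, obey the balance law

$$\partial_t(|P|^2+|S|^2)+\partial_z(|\mathcal E|^2-|B|^2)=-2\gamma|P|^2-2\gamma_0|S|^2.\tag{4}$$

The quantum noise can be computed from one classical solution, by a version of the time-reversal argument of Ref. [2]. Let $\psi(t)$ be a normalized output mode of finite duration that follows the storage interval. Define the *test run* as the classical solution with control $\Omega^*(-t)$, time-reversed detunings, signal input $\psi^*(-t)$, no Stokes seed, and initially unexcited atoms. Let a tilde denote its fields evaluated at $(1-z,-t)$. Equations (1)–(3) give

$$\partial_t(\tilde PP+\tilde SS)+\partial_z(\tilde{\mathcal E}\mathcal E-\tilde BB)=\sqrt{2\gamma}\,\tilde PF_P+\sqrt{2\gamma_0}\,\tilde SF_S.$$

Integrating over $z$ and $t$, we find for $\hat a_{\rm out}=\int\psi^*\mathcal E(1,t)\,dt$ that

$$\hat a_{\rm out}=\sqrt\eta\,\hat a_{\rm in}+\sqrt N\,\hat b^\dagger+\sqrt\ell\,\hat v,\qquad \eta+\ell-N=1.\tag{5}$$

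Here $\hat a_{\rm in}$ is a signal mode entering before storage, $\hat b$ is an input Stokes mode, and $\hat v$ is a vacuum mode. The coefficients are read off from the test run:

- $\eta$ is the signal photon number emitted after storage.
- $N=\int|B(1,t)|^2dt$ is the total Stokes emission.
- $\ell$ is the loss, consisting of the two decay terms in Eq. (4), the signal that leaks out before the end of storage, and the excitation finally left in the atoms.

The number $N$ measures the seed dependence studied in Ref. [3]. A coherent seed of $n$ photons shifts $\langle\hat a_{\rm out}\rangle$ by up to $\sqrt{Nn}$. With no seed, FWM still adds $N$ noise photons. Our figure of merit is the total added quadrature noise in units of shot noise,

$$\mathcal A=\ell+N,$$

which also bounds $|\eta-1|$. Since $\langle\hat b\hat b^\dagger\rangle\ge1$, no seed that is independent of the signal lowers the phase-averaged noise.

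Below, $\|\cdot\|$ is the $L^2$ norm. Subscripts 1 and 2 label the parts of the test run before and after the end of storage. By Eq. (4), the stored spin wave satisfies

$$\|S_{\rm st}\|^2=1+N_1-\ell_1.\tag{6}$$

Spontaneous scattering sets an elementary floor on $\mathcal A$. From Eqs. (1) and (3),

$$\partial_t\|S\|^2=2\,{\rm Re}\,(i\Omega^*\langle S,P\rangle)-2\gamma_0\|S\|^2+|B(1,t)|^2.$$

The modulus of the first term on the right is at most $(2\gamma\|P\|^2+2\gamma_0\|S\|^2)/(2\sqrt3\,\epsilon)$. Integrating over each part of the run and using Eq. (6) gives

$$1-\ell_1\le\frac{\ell_1}{2\sqrt3\,\epsilon},\qquad 1-\ell_1-\ell_2\le\frac{\ell_2}{2\sqrt3\,\epsilon}.$$

Adding these, we find for every control field and every $d$ that

$$\mathcal A\ge\ell\ge\frac{4\sqrt3\,\epsilon}{1+4\sqrt3\,\epsilon}.\tag{7}$$

The argument is unchanged if FWM is removed by setting $\kappa=0$.

## IV. Spectral Analysis of Continuous Readout

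We call the readout *continuous* in either of two situations:

- The control and detunings are constant, and of any size, from the end of storage until the output mode has left the cell.
- The control envelope is arbitrary, $\delta_P$ is constant, and the adiabatic approximation is made by dropping $\partial_tP$.

**For every continuous readout, at any optical depth and with any writing procedure,**

$$\ell\sqrt N\ge\frac{16}{27}\left(1-10\sqrt{\mathcal A}\right)\epsilon.\tag{8}$$

Since $\ell+N\ge3(\ell^2N/4)^{1/3}$, it follows that

$$\mathcal A\ge\left[\tfrac43-o(1)\right]\epsilon^{2/3}\qquad(\epsilon\to0),\tag{9}$$

uniformly in all other parameters.

To derive Eq. (8), we replace $\partial_tP$ by $\chi\,\partial_tP$, where $\chi=1$ for the full equations and $\chi=0$ in the adiabatic approximation. For $\chi=0$, a common phase rotation removes $\delta_S(t)$. The standard time change $d\tau=|\Omega/\Omega_0|^2dt$ [2], with $\mathcal E$ and $P$ rescaled by $\Omega/\Omega_0$ and $B$ by $\Omega^*/\Omega_0$, then makes the control constant without changing $\ell$ or $N$.

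It is therefore enough to consider a test run with constant $\Omega>0$ up to the start of storage, which we place at $t=0$. Writing $\|\cdot\|_-$ for the norm on $t<0$, we have

$$\|B_{\rm out}\|_-^2\le N,\quad \|\mathcal E_{\rm out}\|_-^2\le\ell,\quad 2\gamma\!\int_{-\infty}^0\!\|P\|^2dt\le\ell,\quad \|S\|^2_{t=0}\ge1-\ell.$$

Set $\mu=\Omega/\Delta$ and $R=\Omega^2/\Delta$, and choose the rotating frame in which $\delta_S+\mu^2\delta_P=0$. By causality we may leave the control on for $t>0$ and take Laplace transforms, with variable $s$. Define $\rho(s)$ by

$$\frac1\rho-\rho=\zeta,\qquad \zeta=\frac{(1+\chi\mu^2)s+\gamma_0+\mu^2\gamma}{R}.$$

The two roots have product $-1$, and ${\rm Re}\,\zeta=(|\rho|^{-2}-1)\,{\rm Re}\,\rho$. For ${\rm Re}\,s>0$ there is thus a unique root with $|\rho|<1$. It is analytic and has ${\rm Re}\,\rho>0$.

Substitution into Eqs. (1)–(3) shows that the combinations $W=B+i\rho\mathcal E$ and $\sigma=S-i\rho P/\mu$ obey a closed system:

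$$\partial_zW=-i\kappa\sigma,\qquad \Lambda\sigma=i\kappa W,\qquad \Lambda=s+\Gamma_0+R\rho.\tag{10}$$

For $h>0$ we introduce the low-pass filter $\varphi=\rho/(\rho+h)$. It satisfies $|\varphi|\le1$, $|1-\varphi|\le1$, and $|\varphi/\rho|\le1/h$. A bounded analytic function on ${\rm Re}\,s>0$ acts as a causal filter, whose norm on $t<0$ is at most its supremum. We split the spin wave as

$$S=\varphi S+(1-\varphi)\sigma+i\frac h\mu\varphi P\tag{11}$$

and bound each term at $t=0$.

*First term.* Equation (10) gives $W_{\rm in}=e^{-\kappa^2/\Lambda}W_{\rm out}$. The exponential has modulus at most one because ${\rm Re}\,\Lambda>0$. Since $B_{\rm in}=0$, multiplying by $\varphi/\rho$ yields $\|\varphi\mathcal E_{\rm in}\|_-\le\sqrt N/h+\sqrt\ell$. The filtered fields also solve Eqs. (1)–(3), so the balance law gives

$$\|\varphi S\|_{t=0}\le\sqrt N/h+\sqrt\ell+\sqrt N.$$

*Second term.* Let $\sigma_1=(1-\varphi)\sigma$ and $W_1=(1-\varphi)W$. In the time domain, Eq. (10) implies

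$$\partial_t|\sigma_1|^2+2\gamma_0|\sigma_1|^2+2R\,{\rm Re}[\sigma_1^*(\rho\sigma_1)]=\partial_z|W_1|^2.$$

The third term has a nonnegative integral over $t<0$. This follows by truncating $\sigma_1$ at $t=0$ and using causality, Parseval's identity, and ${\rm Re}\,\rho\ge0$. Hence

$$\|\sigma_1\|_{t=0}\le\|W_{1,\rm out}\|_-\le\sqrt N+\sqrt\ell.$$

*Third term.* With $\omega={\rm Im}\,s$, we have $|\varphi|^{-2}\ge1+h^2|\rho|^{-2}$ and $|\rho|^{-2}+3\ge|\zeta|^2\ge\omega^2/R^2$. Therefore

$$|\varphi|^2\le\frac{1+3h^2}{1+h^2\omega^2/R^2}.$$

The time-domain kernel of $\varphi$ thus has squared norm at most $(1+3h^2)R/(2h)$. By the Cauchy–Schwarz inequality and $R/\mu^2=\Delta$, the last term of Eq. (11) has squared norm at most $(1+3h^2)h\ell/(4\epsilon)$.

Combining the three estimates,

$$\sqrt{1-\ell}-2\sqrt\ell-2\sqrt N\le\frac{\sqrt N}{h}+\sqrt{\frac{(1+3h^2)h\ell}{4\epsilon}}.$$

Equation (8) is trivial unless $\sqrt{\mathcal A}<1/10$. In that range the left side is at least $1-3\sqrt{\mathcal A}$, and letting $h\to0$ excludes $N=0$. Choosing $h=3\sqrt N$ gives

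$$\ell\sqrt N\ge\frac{16\epsilon}{27}\,\frac{(1-\frac92\sqrt{\mathcal A})^2}{1+27\mathcal A}\ge\frac{16\epsilon}{27}\left(1-10\sqrt{\mathcal A}\right),$$

as claimed. Physically, a slow exchange between light and spin wave costs Stokes emission, while a fast one costs optical polarization and hence loss. Making the spin wave compact cannot avoid this tradeoff under continuous readout.

## V. Stored Light with Pulsed Control

We now turn to the sequence of Sec. II. Put $m=3K$ and suppose that

$$r\equiv\frac{10\,d\gamma T}{m}\le1,\qquad d\ge100\,m^4.\tag{12}$$

**Our main result is that, for sufficiently long gaps, there is a signal mode with**

$$N\le\frac{m}{400}\,4^{-m}\,r^{2m+1},\qquad \ell\le\frac{450\,m^2}{d}+9\cdot4^{-K}.\tag{13}$$

These bounds hold to all orders in the FWM coupling $\kappa$.

The control sequence is its own time reverse, so we only need to construct a suitable input for the test run. We work in the limit of infinite gaps, in which each gap erases the polarization left by the preceding pulse. The quantities $\eta$, $N$, and $\ell$ converge in this limit, because a free polarization decays at least as fast as $e^{-\gamma t}$. Our limiting inequalities are strict, so they also hold for long finite gaps.

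We abbreviate

$$\theta=d\gamma T,\qquad \bar N=\frac{m4^{-m}}{400},\qquad \lambda=\frac{50m^2}{d}+4^{-K}.$$

Note that $\bar N<\lambda/1000$ and $\lambda<0.31$.

### A. Propagation in the Legendre basis

Let $(Vf)(z)=\int_0^zf(z')\,dz'$, so that $\|V^n\|\le1/n!$. Let $p_n$ be the orthonormal Legendre polynomials on $[0,1]$. Their standard recurrence reads

$$Vp_n=\beta_{n+1}p_{n+1}-\beta_np_{n-1},\qquad \beta_n=\frac{1}{2\sqrt{4n^2-1}},\qquad n\ge1.$$

Let $H_k$ be the closed span of the $p_n$ with $n\ge k$. Then $V$ maps $H_k$ into $H_{k-1}$ with norm at most $2\beta_k\le1/k$. Consequently, for $f\in H_k$,

$$\int_0^1V^nf\,dz=0\quad(n<k),\qquad \|V^nf\|\le(e/k)^n\|f\|\quad(n\ge0).\tag{14}$$

For $n\le k$, the norm bound follows from $k!/(k-n)!\ge(k!)^{n/k}\ge(k/e)^n$. For $n>k$, it follows from $n!\ge(n/e)^n$.

With no incoming light, $X=(P,S)$ obeys

$$\partial_tX=\begin{pmatrix}-\Gamma&i\Omega\\ i\Omega^*&-\Gamma_0\end{pmatrix}X+d\gamma\begin{pmatrix}-1&0\\0&|\Omega|^2/\Delta^2\end{pmatrix}VX.$$

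The first matrix generates contractions, and the coefficient of $V$ has norm at most $d\gamma$. The Dyson series in the second term therefore gives the propagator as

$$U(V)=\sum_{n\ge0}U_nV^n,\qquad \|U_n\|\le\frac{(d\gamma\tau)^n}{n!},\tag{15}$$

where the $U_n$ are $2\times2$ matrices and $\tau$ is the elapsed time. Up to an irrelevant phase, a gap acts as the projection $(P,S)\mapsto(0,S)$. Equation (15) thus holds across several pulses, with $\tau$ counting only the time spent within pulses.

The Legendre modes form a chain in which only the end site $p_0$ radiates. The polarization travels along this chain even when the control is off, but Stokes light is emitted only when it is on. We shall turn the control on only while the excitation is far from the end.

### B. Stokes emission

Let the input consist of sub-pulses $u_0,\dots,u_{K-1}$, one in the gap before each writing pulse, with $u_0$ arriving last. Each creates a polarization

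$$Cu_j=ig\int_0^\infty u_j(-t)\,e^{-(\Gamma+d\gamma V)t}p_0\,dt,$$

where time is measured from the start of the corresponding control pulse. Equation (4) gives $\|C\|\le1$. We call the input *dark* if $Cu_j\in H_m$ for every $j$.

A normalized dark input has $\sum_j\|Cu_j\|\le\sqrt K$. Over the whole run, $d\gamma\tau\le\Theta\equiv2K\theta=rm^2/15$. During any writing or reading pulse, Eqs. (14) and (15) therefore give

$$\left|\int_0^1X\,dz\right|\le\sqrt K\sum_{n\ge m}\frac{\Theta^n}{(n!)^2}\le\frac{\sqrt K}{\pi m}\left(\frac r2\right)^m.\tag{16}$$

Here we used $(n!)^2\ge2\pi m(m/e)^{2n}$ for $n\ge m$, and $e^2/15<1/2$.

Since $B_{\rm out}=-i\kappa^*\int S\,dz$ and $\int|\kappa|^2dt\le\Theta$, every normalized dark input has

$$N\le\frac{m\,4^{-m}r^{2m+1}}{45\pi^2}.$$

This proves the first bound in Eq. (13). It remains to find a dark input with small loss.

### C. Retrieval of a reference spin wave

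Consider a solution with no incoming light whose initial data $X_0$ vanish at $z=0$. Then $X(0,t)=0$ at all times, so the $z$ derivative of the solution is another solution with no incoming light. Its optical fields are $igP$ and $-i\kappa^*S$. Applying Eq. (4) to it on $[0,z]$ gives

$$d\gamma\int|P(z,t)|^2dt\le\int_0^z|X_0'|^2dz'+\int|\kappa S(z,t)|^2dt.$$

Integration over $z$ yields

$$2\gamma\!\int\!\|P\|^2dt\le\frac2d\int_0^1(1-z)|X_0'|^2dz+\frac{2\gamma}{\Delta^2}\int|\Omega|^2\|S\|^2dt.\tag{17}$$

This extends the $1/d$ loss estimate for smooth spin waves [2] to a medium with FWM.

We choose $S_0=Vp_{2m+1}/\|Vp_{2m+1}\|$. This function lies in $H_{2m}$, is real and symmetric about $z=1/2$, and vanishes at both ends. The recurrence gives $\|S_0'\|^2=2(4m+1)(4m+5)$.

For a single reading pulse, the Taylor coefficients of $U_{SS}(v)$ are bounded in modulus by those of $q_0+e^{\theta v}-1$. Equation (14) with $k=2m$ then gives

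$$\|U_{SS}(V)^jS_0\|\le\left(q_0+e^{e/20}-1\right)^j\le2^{-j}.$$

In the same way, $\|S\|\le e^{e/20}2^{-j}$ throughout the next pulse.

The last term of Eq. (17) and the spin decay together contribute $8\gamma\int|\Omega/\Delta|^2\|S\|^2dt\le15\gamma T\le1.5\,m/d$. The total loss $\ell_0$ in reading $S_0$ thus obeys

$$\ell_0\le\frac{2(4m+1)(4m+5)+1.5\,m}{d}+4^{-K}\le\lambda.\tag{18}$$

Equation (16) also applies to this readout. The Stokes emission and the signal emitted during the control pulses are therefore each at most $\bar N$. At least $1-\lambda-\bar N$ is emitted as signal during the gaps.

The polarizations that radiate in the gaps are $P_j=G_j(V)S_0$, where $G_j=U_{PS}U_{SS}^j$ and $0\le j<K$. Let $\Pi$ be the projector on the space $\mathcal P=H_m^\perp$ of polynomials of degree less than $m$. Only powers $V^n$ with $n>m$ contribute to $\Pi P_j$, so

$$\|\Pi P_j\|\le\sum_{n>m}\frac{(K\theta)^n}{n!}\left(\frac e{2m}\right)^n\le\sum_{n>m}\left(\frac{e^2}{60}\right)^n\le8^{-m}.\tag{19}$$

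### D. Construction of the input

Let $(Jf)(z)=f^*(1-z)$, so that $V^\dagger=JVJ$ and $JS_0=S_0$. The propagator of a writing pulse is the $2\times2$ transpose of that of a reading pulse. Hence $S_{\rm st}=\sum_jG_j(V)Cu_j$, and

$$\langle S_0,S_{\rm st}\rangle=\sum_j\langle C^\dagger Q_j,u_j\rangle,\qquad Q_j=JP_j.\tag{20}$$

The formula for $C$ shows that $C^\dagger f$ is the time-reversed conjugate of the signal radiated by the polarization $Jf$ with the control off. With $\mathcal L=1-CC^\dagger\ge0$, the loss in that free decay is $\langle f,\mathcal Lf\rangle$. The results of Sec. V C therefore give

$$\sum_j\|C^\dagger Q_j\|^2\ge1-\lambda-\bar N,\qquad \sum_j\langle Q_j,\mathcal LQ_j\rangle\le\lambda.$$

We obtain a dark input by removing from each $C^\dagger Q_j$ its projection on $C^\dagger\mathcal P$. To bound the removed part, we first show that

$$\langle f,\mathcal Lf\rangle\le\tfrac12\|f\|^2\qquad(f\in\mathcal P).\tag{21}$$

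Since $J$ preserves $\mathcal P$, it suffices to bound the loss in the free decay of $f$ itself. The identities $p_n(0)^2=2n+1$ and $\|p_n'\|^2=2n(n+1)(2n+1)$ give $|f(0)|\le m\|f\|$ and $\|f'\|\le m^2\|f\|$.

Split $f$ into $f(0)e^{-z\sqrt d}$ and a remainder that vanishes at $z=0$. The square root of the loss is a seminorm. We bound it by the norm for the first piece and by Eq. (17) for the remainder. The sum is at most

$$\left[(1+2^{-1/2})\,m\,d^{-1/4}+\sqrt2\,m^2d^{-1/2}\right]\|f\|<0.69\,\|f\|,$$

by Eq. (12). This proves Eq. (21).

Now $\langle C^\dagger f,C^\dagger Q_j\rangle=\langle f,Q_j\rangle-\langle f,\mathcal LQ_j\rangle$. By Eq. (21) and the Cauchy–Schwarz inequality, the removed part has norm at most $\sqrt2\,\|\Pi Q_j\|+\langle Q_j,\mathcal LQ_j\rangle^{1/2}$. Using Eq. (19), the squares of these norms sum to at most $4K\,64^{-m}+2\lambda\le\bar N+2\lambda$.

We normalize what remains and use it as the input. By Eq. (20),

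$$S_{\rm st}=cS_0+S_\perp,\qquad S_\perp\perp S_0,\qquad c^2\ge1-3\lambda-2\bar N>0.$$

Equation (6) then gives $c^2\le1+\bar N$ and $\ell_1+\|S_\perp\|^2\le3\lambda+3\bar N$.

Reading $S_\perp=S_{\rm st}-cS_0$ produces at most $(1+c)^2\bar N\le5\bar N$ Stokes photons. By Eq. (4), its loss is at most $\|S_\perp\|^2+5\bar N$. Since the reading loss is a nonnegative quadratic form,

$$\ell\le\ell_1+2c^2\ell_0+2\|S_\perp\|^2+10\bar N\le8\lambda+2\bar N\lambda+16\bar N<9\lambda.$$

This completes the proof of Eq. (13).

### E. Dependence on optical depth

As an example, take $\Omega=(\pi/T)\sin^2(\pi t/T)$ with $T=40/\Delta$ and the detunings of Ref. [3]. Comparison with an ideal π pulse gives $q_0\le\int(\gamma+\gamma_0+\delta_s)\,dt<0.28+41\epsilon$. The conditions of Sec. II thus hold for $\epsilon\le10^{-3}$, with no compensation of the light shift. We consider three regimes as $\epsilon\to0$.

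**Case I: fixed optical depth.** Fix $K$ and then $d$ large enough that the loss is small. Continuous readout with the same loss has $N\gtrsim\epsilon^2$ by Eq. (8). For the pulse train, $r=400d\epsilon/m$, and so

$$N=O(\epsilon^{2m+1}).$$

**Case II: optimized optical depth.** Take $K=\lceil\log_4(1/\epsilon)\rceil$ and $d=m/(400\epsilon)$. Equation (12) holds for small $\epsilon$, and Eq. (13) gives

$$N=O\!\left(\epsilon^3\ln\frac1\epsilon\right),\qquad \mathcal A=O\!\left(\epsilon\ln\frac1\epsilon\right).\tag{22}$$

This is asymptotically below the barrier (9), and within a logarithm of the floor (7).

The advantage does not require $\Omega/\Delta$ to stay finite. For general $T$, the choice $K=\lceil\log_4(1/\gamma T)\rceil$ and $r=1$ gives $\mathcal A=O[\gamma T\ln(1/\gamma T)]$. With $T=\epsilon^{-a}/\Delta$ and $0<a<1/3$, this still beats Eq. (9), while the expansion parameters $\Omega/\Delta$ and $1/(\Delta T)$ of the model both tend to zero.

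**Case III: strong four-wave mixing.** Let $1\ll x\ll\epsilon^{-1/3}$, and let $m$ be the smallest multiple of three with $m\ge400x$. Equation (12) again holds, and

$$N\le\frac{m4^{-m}}{400},\qquad \ell=O(x\epsilon+4^{-m/3})\to0.$$

Under resonant EIT, the coupling to the Stokes input grows as $e^{2x}$ in this regime [5]. Here it decreases exponentially with $x$, and the efficiency tends to one.

## VI. Conclusions

We have shown that the dependence of the signal on the input Stokes field can be made exponentially small by shaping the control and signal pulses alone. In the double-Λ model, the least added noise of a memory scales as $(\gamma/\Delta)^{1-o(1)}$, within a logarithm of the floor that applies even without FWM. Continuous readout cannot do better than order $(\gamma/\Delta)^{2/3}$.

These results concern the linear, one-dimensional model of Ref. [3], which omits control depletion and dispersion, atomic motion, and additional levels. Other temporal modes still carry FWM noise, so the detection must be mode selective. The constants in Eq. (13) are large, and they do not establish an advantage for the cell of Ref. [3], where $\epsilon\approx0.02$, or for cold alkali atoms. Whether the logarithm in Eq. (22) can be removed remains open.

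## References

[1] M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. **77**, 633 (2005).

[2] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[3] N. B. Phillips, A. V. Gorshkov, and I. Novikova, arXiv:0903.3937 (2009).

[4] N. B. Phillips, A. V. Gorshkov, and I. Novikova, Phys. Rev. A **83**, 063823 (2011).

[5] N. Lauk, C. O'Brien, and M. Fleischhauer, Phys. Rev. A **88**, 013823 (2013).

[6] K. Zhang *et al.*, Phys. Rev. A **90**, 033823 (2014).

[7] G. Romanov, C. O'Brien, and I. Novikova, J. Mod. Opt. **63**, 2048 (2016).

[8] S. E. Thomas *et al.*, arXiv:1905.00042 (2019).

[9] J. Nunn *et al.*, Phys. Rev. A **96**, 012338 (2017).

[10] E. Saglamyurek *et al.*, arXiv:2010.15780 (2020).

[11] A. Rastogi, E. Saglamyurek, T. Hrushevskyi, and L. J. LeBlanc, arXiv:2112.09261 (2021).

[12] J. Guo *et al.*, arXiv:2505.02424 (2025).
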